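# A short proof of the detection-delay theorem for heavy-tailed, contaminated streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Chen, Li and Yu [1] showed that the delay in detecting a mean change online, under Huber contamination and heavy tails, has four regimes. We give a short, self-contained proof. The lower bounds follow from one Cauchy–Schwarz inequality, and the upper bounds from one Chernoff bound for Huber's estimator. Both tail classes are treated together. The proof also closes a logarithmic gap in the sub-Weibull detection threshold.

## 1. The theorem

A *stream* is a sequence of independent observations
$$X_i\sim(1-\varepsilon_i)F_i+\varepsilon_iH_i,\qquad \varepsilon_i\le\varepsilon<\tfrac12 .$$
The laws $H_i$ are arbitrary. The inlier laws $F_i$ may vary with $i$. They belong to the class $\mathcal D$ of laws satisfying $\mathbb E\,\Psi(|W-\mathbb EW|)\le1$, which is one of the following two classes.

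| $\mathcal D$ | $\Psi(x)$ | $\omega(\varepsilon)$ | $\Lambda(\kappa)$ |
|---|---|---|---|
| $\mathcal P_v$, $v\ge2$ | $x^v$ | $\varepsilon^{1-1/v}$ | $v\log\kappa$ |
| $\mathcal G_\theta$, $0<\theta\le2$ | $e^{x^\theta}-1$ | $\varepsilon\log^{1/\theta}(1/\varepsilon)$ | $\kappa^\theta$ |

We set $\omega(0)=0$. The scale parameters $\phi$ and $M$ of [1] are normalised to 1.

A stream is *null* if its inlier mean is constant. It is a *$(\Delta,\kappa)$-stream* if its inlier mean jumps once, by $\kappa>0$ in absolute value, between times $\Delta$ and $\Delta+1$. A stopping time $T$ has *level* $\alpha\in(0,1)$ if $\mathbb P(T<\infty)\le\alpha$ for every null stream. Put $L=\log(2\Delta/\alpha)$.

The main result of [1] is the characterisation of the delay given by its Theorems 1–3. We prove it in the following form. Section 5 checks it against the original statements.

**Theorem 1 (lower bounds).** Let $T$ have level $\alpha$, and fix $\Delta\ge1$ and $\kappa>0$.

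**(a)** Suppose $\kappa\le\omega(\varepsilon)$. For $\mathcal G_\theta$, suppose also that $\varepsilon\le c_\theta$, a positive constant depending only on $\theta$. Then some $(\Delta,\kappa)$-stream has $\mathbb P(T=\infty)\ge1-\alpha$.

**(b)** Let $K$ be any one of
$$K_2=\frac{\kappa^2}{\sigma_0^2},\qquad K_3=\log\bigl(6+5\Psi(2\kappa)\bigr),\qquad K_4=\log\frac{1-\varepsilon}{\varepsilon},$$
where $K_2$ requires $N(0,\sigma_0^2)\in\mathcal D$ and $K_4$ requires $\varepsilon>0$. Then some $(\Delta,\kappa)$-stream satisfies
$$\mathbb P(T=\infty)\ge1-\alpha-\sqrt{\alpha(e^{\Delta K}-1)},\tag{1}$$
$$\mathbb P\Bigl(T-\Delta>\frac{\log(1/\alpha)}{2K}\Bigr)\ge1-\alpha-\alpha^{1/4},\tag{2}$$
$$\mathbb E(T-\Delta)_+=\infty.\tag{3}$$

These conclusions also hold if all streams, null or not, are required to have constant inlier variance.

**Theorem 2 (upper bounds).** Let $\varepsilon\le1/10$. There is an explicit level-$\alpha$ stopping time $T$ that depends only on $(\mathcal D,\varepsilon,\alpha)$ and uses $O(t^2\log t)$ operations at time $t$. For every $(\Delta,\kappa)$-stream it satisfies $\mathbb P(T\le\Delta)\le\alpha$. Moreover,
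$$\mathbb P\bigl(\Delta<T\le\Delta+\lceil d\rceil\bigr)\ge1-\alpha\qquad\text{provided }d\le\Delta,\tag{4}$$
in each of the following cases:

**(a)** $\kappa\ge C\omega(\varepsilon)$ and $d=C\max\{\kappa^{-2},1\}\,L$;

**(b)** $\kappa\ge C$ and $d=C'\max\{1/\Lambda(\kappa),\,1/\log(1/\varepsilon)\}\,L$.

The constant $C'$ is absolute. The constant $C$ is absolute for $\mathcal P_v$ and depends only on $\theta$ for $\mathcal G_\theta$.

Note that $K_3\le6\Lambda(\kappa)$ for $\kappa\ge2$. So the four regimes are as follows. Detection is impossible when $\kappa\lesssim\omega(\varepsilon)\vee\Delta^{-1/2}$. As $\kappa$ grows beyond that, the delay is successively of order
$$\kappa^{-2},\qquad 1/\Lambda(\kappa),\qquad 1/\log(1/\varepsilon),$$
times a logarithm. As in [1], that logarithm is $\log(1/\alpha)$ in the lower bound and $L$ in the upper bound.

## 2. Previous work and what is new

The only earlier proof I know is the one in [1].

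- Its lower bounds use six propositions. One is quoted from Yu, Madrid Padilla, Wang and Rinaldo [2], and one follows Moen [3]. Three adapt an argument of Lai [4], controlling running log-likelihood ratios for Pareto, generalised Gaussian and two-point laws.
- Its upper bounds combine the median with the RUME estimator [5]. The analysis uses sample splitting, a random shortest interval, repeated Bernstein inequalities and a Vapnik–Chervonenkis inequality. It is carried out for each tail class in turn.

The proof here occupies Sections 3 and 4 and uses none of that machinery. It also gives more:

1. For $\mathcal G_\theta$, the upper bound in [1] needs $\kappa\gtrsim\varepsilon\log^{1+1/\theta}(1/\varepsilon)$. We need only $\kappa\gtrsim\varepsilon\log^{1/\theta}(1/\varepsilon)$, which matches the lower bound.
2. The lower bounds need no side conditions linking $\alpha$ and $\kappa$.
3. By (3), the minimax *expected* delay is infinite. The informative lower bound is therefore (2), which is stated in probability, like the upper bound.

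The tools are classical. The estimator is Huber's [6]. Bounding an M-estimator through an exponential moment of its score follows Catoni [7]; see [8, 9] for contaminated data. Optimal fixed-sample estimation rates under moment conditions and contamination are also known; see [10]. The divergence used in Section 3 appears in the latency bound of Huang and Veeravalli [11]. Masking a shift by contamination is standard [12]. The two-window scan and the pairs of laws used for $K_2$ and $K_4$ are those of [1].

## 3. Proof of Theorem 1

### One inequality

Let $Q_0,Q_1$ be admissible laws for one observation, with inlier means $\kappa$ apart. Suppose they are mutually absolutely continuous and
$$\int\Bigl(\frac{dQ_1}{dQ_0}\Bigr)^2dQ_0\le e^K,\qquad \int\Bigl(\frac{dQ_0}{dQ_1}\Bigr)^2dQ_1\le e^K.\tag{5}$$
This holds in particular if both likelihood ratios are at most $e^K$.

Let $\mathbb P$ be the stream with law $Q_0$ up to time $\Delta$ and $Q_1$ afterwards. Let $\mathbb P_j$ be the null stream that is i.i.d. $Q_j$. We claim that $\mathbb P$ satisfies (1)–(3).

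Suppose $\mathbb P$ has density $\rho$ with respect to $\mathbb P_j$ on some $\sigma$-field. If $A$ belongs to that $\sigma$-field and $\mathbb P_j(A)\le\alpha$, then Cauchy–Schwarz gives
$$\mathbb P(A)=\mathbb P_j(A)+\mathbb E_j[(\rho-1)\mathbf 1_A]\le\alpha+\sqrt{\alpha(\mathbb E_j\rho^2-1)}.\tag{6}$$

*Compare with $\mathbb P_1$.* The two streams differ only in their first $\Delta$ coordinates, so $\mathbb E_1\rho^2\le e^{\Delta K}$. Taking $A=\{T<\infty\}$ gives (1). The streams are also mutually absolutely continuous, and $\mathbb P_1(T=\infty)>0$. Hence $\mathbb P(T=\infty)>0$, which gives (3).

*Compare with $\mathbb P_0$.* Let $n=\lfloor\log(1/\alpha)/(2K)\rfloor$. Up to time $\Delta+n$ the streams differ in $n$ coordinates, so $\mathbb E_0\rho^2\le e^{nK}\le\alpha^{-1/2}$. Taking $A=\{T\le\Delta+n\}$ gives (2).

### Four pairs of laws

**For $K_2$.** Take $Q_0=N(0,\sigma_0^2)$ and $Q_1=N(\kappa,\sigma_0^2)$. Both integrals in (5) equal $e^{\kappa^2/\sigma_0^2}$.

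**For $K_3$.** Put $q=1/(6+5\Psi(2\kappa))$ and take the following laws, without contamination.

| | $-\kappa$ | $0$ | $\kappa$ | $2\kappa$ |
|---|---|---|---|---|
| $Q_0$ | $3q$ | $1-5q$ | $q$ | $q$ |
| $Q_1$ | $q$ | $q$ | $1-5q$ | $3q$ |

Their means are $0$ and $\kappa$. Both lie in $\mathcal D$, because $5q\Psi(2\kappa)\le1$. Every entry is at least $q$, so both likelihood ratios are at most $1/q$.

**For $K_4$.** Take $Q_0=(1-\varepsilon)\delta_0+\varepsilon\delta_\kappa$ and $Q_1=(1-\varepsilon)\delta_\kappa+\varepsilon\delta_0$, with inlier laws $\delta_0$ and $\delta_\kappa$. Both likelihood ratios are at most $(1-\varepsilon)/\varepsilon$. This completes part (b).

**For part (a).** Put $x=\kappa/(2\varepsilon)$ and $F_\pm=(1-\varepsilon)\delta_0+\varepsilon\delta_{\pm x}$. These laws have means $\pm\kappa/2$. They lie in $\mathcal D$ if
$$\Psi(\kappa/2)+\varepsilon\Psi(x)\le1 .$$
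Let $\kappa\le\omega(\varepsilon)$. For $\mathcal P_v$, the left side is at most $2\cdot2^{-v}$. For $\mathcal G_\theta$, it is at most $\Psi(\omega(\varepsilon)/2)+\varepsilon^{1-2^{-\theta}}$, which tends to 0 with $\varepsilon$. So the condition holds.

Contaminating $F_\pm$ by $\delta_{\mp x}$ with weight $\varepsilon/(1+\varepsilon)$ produces the same law for both signs. The resulting $(\Delta,\kappa)$-stream therefore has the law of a null stream, and $\mathbb P(T=\infty)\ge1-\alpha$.

In all four pairs the two inlier laws are mirror images, so their variances agree. ∎

## 4. Proof of Theorem 2

### Step 1. What we use about the tails

Let $Z$ be a centred inlier. There are $\sigma$ and $h$, depending only on $\mathcal D$ and $\varepsilon$, such that
$$\mathbb EZ^2\le\sigma^2,\qquad \mathbb E(|Z|-h)_+\le\varepsilon h\le2\sigma\,\omega(\varepsilon).\tag{7}$$
Indeed, if $\|Z\|_v\le\phi$ and $h=\phi\varepsilon^{-1/v}$, then
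$$\mathbb E(|Z|-h)_+\le h^{1-v}\,\mathbb E|Z|^v\le\varepsilon h.\tag{8}$$

- For $\mathcal P_v$, take $\sigma=\phi=1$. Then $\varepsilon h=\omega(\varepsilon)$.
- For $\mathcal G_\theta$, the inequality $x^v\le(v/(e\theta))^{v/\theta}e^{x^\theta}$ gives $\|Z\|_v\le(v/\theta)^{1/\theta}$ for every $v\ge2$. Take $\sigma=(2/\theta)^{1/\theta}$, $v=2\log(1/\varepsilon)$ and $\phi=(v/\theta)^{1/\theta}$. Then $\varepsilon h=\sqrt e\,\sigma\,\omega(\varepsilon)$.

If $\varepsilon=0$, take $h=\infty$ and read $\varepsilon h$ as $0$.

### Step 2. One deviation bound

Let $\psi_b(x)=\max\{-b,\min\{x,b\}\}$. Huber's estimator with parameter $b$ is the smallest root $m$ of $\sum_i\psi_b(X_i-m)=0$.

For a target accuracy $a>0$, define $r(a)=\max\{r_1(a),r_2(a)\}$, where
$$r_1(a)=\frac{a^2\,\mathbf 1\{a\ge10\varepsilon h\}}{20(\sigma^2+a^2)},\qquad r_2(a)=-\frac12\log\Bigl(4\varepsilon+\frac4{\Psi(a/2)}\Bigr).$$
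Let $\hat\mu_a$ be Huber's estimator with
$$b=\begin{cases}a+\min\{h,\sigma^2/a\}&\text{if }r_1(a)\ge r_2(a),\\ a/2&\text{otherwise.}\end{cases}$$

**Lemma.** If $\hat\mu_a$ is computed from $s$ observations with common inlier mean $\mu$, then
$$\mathbb P(|\hat\mu_a-\mu|\ge a)\le2e^{-s\,r(a)}.$$

*Proof.* We may assume $\mu=0$ and $r(a)>0$. By monotonicity of $\psi_b$, the event $\hat\mu_a\ge a$ implies $\sum_i\psi_b(X_i-a)\ge0$. Likewise, $\hat\mu_a\le-a$ implies $\sum_i\psi_b(-X_i-a)\ge0$. By Markov's inequality, independence and symmetry of the model, it suffices to find $\lambda>0$ such that
$$\mathbb Ee^{\lambda W}\le e^{-r(a)},\qquad W=\psi_b(X-a),$$
for every admissible observation $X$ with inlier mean 0.

*Case $r_2(a)>r_1(a)$.* Here $W=-b$ unless $X>a/2$. That event has probability at most $q=\varepsilon+1/\Psi(a/2)<1/4$. Choosing $e^{\lambda b}=q^{-1/2}$ gives
$$\mathbb Ee^{\lambda W}\le e^{-\lambda b}+qe^{\lambda b}=2\sqrt q=e^{-r_2(a)}.$$

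*Case $r_1(a)\ge r_2(a)$.* Here $\varepsilon h\le a/10$. Write $c=\min\{h,\sigma^2/a\}$, so that $b=a+c$, and take
$$\lambda=\frac a{4(\sigma^2+a^2)}.$$
Then $|\lambda W|\le\lambda b\le1/4$, so $e^{\lambda W}\le1+\lambda W+\lambda^2W^2$.

For an inlier $X=Z$,
$$W\le Z-a+(|Z|-c)_+,\qquad W^2\le(Z-a)^2.$$
Also $\mathbb E(|Z|-c)_+\le a/4$. This follows from (7) if $c=h$, and from $(x-c)_+\le x^2/(4c)$ if $c=\sigma^2/a$. So an inlier satisfies
$$\mathbb Ee^{\lambda W}\le1-\tfrac34\lambda a+\lambda^2(\sigma^2+a^2)=1-\tfrac12\lambda a.$$

An outlier satisfies $e^{\lambda W}\le1+\frac54\lambda b$. Since $\varepsilon b\le\varepsilon a+\varepsilon h\le a/5$, the mixture satisfies
$$\mathbb Ee^{\lambda W}\le1-\tfrac9{10}\cdot\tfrac12\lambda a+\tfrac54\lambda\cdot\tfrac a5=1-\tfrac15\lambda a=1-r_1(a)\le e^{-r_1(a)}.\qquad∎$$

### Step 3. The scan

Put $L_t=\log(2t^3/\alpha)$. For $1\le s\le t/2$, let $a_{s,t}$ be the least $a>0$ with $s\,r(a)\ge L_t$. Skip the pair $(s,t)$ if no $a$ qualifies. Otherwise a least one exists, because $r$ is nondecreasing, right-continuous and tends to 0 at 0.

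Let $T$ be the first time $t$ at which, for some $s\le t/2$,
$$\bigl|\hat\mu_a(X_1,\dots,X_s)-\hat\mu_a(X_{t-s+1},\dots,X_t)\bigr|\ge2a,\qquad a=a_{s,t}.$$
Each estimate is a root of a monotone piecewise linear function with $2s$ breakpoints, and can be found by sorting. Both $r_1$ and $r_2$ can be inverted in closed form. This gives the stated cost.

Consider the event that, for every $(s,t)$, each of the two windows on which the inlier mean is constant gives an error less than $a_{s,t}$. By the Lemma, this event fails with probability at most
$$\sum_{t\ge2}\frac t2\cdot4e^{-L_t}=\alpha\sum_{t\ge2}t^{-2}<\alpha.$$
On this event there is no alarm before a change. This proves both false-alarm claims.

Now suppose that $d\le\Delta$ and
$$d\cdot r(\kappa/4)\ge4L.\tag{9}$$
Take $s=\lceil d\rceil\le\Delta$ and $t=\Delta+s$. Then $L_t\le\log(16\Delta^3/\alpha)\le4L$, so $a_{s,t}\le\kappa/4$. The two windows lie on opposite sides of the change. On the same event, their estimates differ by more than $\kappa-2a_{s,t}\ge2a_{s,t}$. This proves (4).

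### Step 4. Checking (9)

**(a)** If $\kappa\ge80\sigma\omega(\varepsilon)$, then $\kappa/4\ge10\varepsilon h$ by (7). Hence
$$1/r(\kappa/4)\le20(1+16\sigma^2/\kappa^2),$$
and (9) holds with $C=80(1+16\sigma^2)$.

**(b)** Let $\kappa\ge64$ for $\mathcal P_v$, or $\kappa\ge8\cdot3^{1/\theta}$ for $\mathcal G_\theta$. In both cases
$$\Psi(\kappa/8)\ge10,\qquad\log\Psi(\kappa/8)\ge\Lambda(\kappa)/128.$$
Thus $u=\max\{\varepsilon,1/\Psi(\kappa/8)\}\le1/10$, which implies $8u\le u^{1/11}$. Therefore
$$r(\kappa/4)\ge\tfrac12\log\frac1{8u}\ge\tfrac1{22}\min\Bigl\{\log\frac1\varepsilon,\ \frac{\Lambda(\kappa)}{128}\Bigr\},$$
and (9) holds with $C'=4\cdot22\cdot128$. ∎

This completes the proof of the main theorem.

## 5. Comparison with the statements in [1]

**Theorem 1 of [1].**

- Part (a) follows from our Theorem 1(a), whose range of $\kappa$ is slightly larger.
- Part (b) follows from (1) with $K=K_2$. If $\kappa^2\Delta\le\sigma_0^2\log(1+\eta^2)$, then $\mathbb P(T=\infty)\ge1-\alpha-\eta$.
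- Parts (c)–(e) are lower bounds on the expected delay. They follow from (3) with their exact constants. Inequality (2) gives the same rates in the more informative probability form.

As in the proofs in [1], the value of the common variance is prescribed only in parts (b) and (c).

**Theorems 2 and 3 of [1].** These assume $\varepsilon<0.09$. Their parts (a) and (b) are our false-alarm guarantees. Their parts (c) and (d) are our cases (a) and (b), and their assumptions on $\Delta$ are our condition $d\le\Delta$.

For general scale, replace $\kappa$ by $\kappa/M$ or $\kappa/\phi$, and note that $\log(\kappa/\phi)\ge\frac12\log\kappa$ for $\kappa\ge\phi^2$. Also $L\le2\log(\Delta/\alpha)$ unless $\Delta=1$ and $\alpha>1/2$. That case is absorbed by the implicit constants in the assumptions of [1], which may depend on $\alpha$.

**The procedure.** The upper bounds in [1] are stated for its Algorithm 1. Our procedure is the same scan with a different location estimator, and I make no claim for Algorithm 1 itself. Some such change is needed to cover the stated model, because the RUME lemma in [1] assumes identical inlier laws.

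To see this, take $\varepsilon=0$ and let $F_i$ be uniform on $\{\pm1\}$, except that $F_i=\frac45\delta_{1/2}+\frac15\delta_{-2}$ for $n<i\le2n$. This is a null stream with variance 1. RUME learns an interval from the first half of a window and averages the second-half points that fall in it.

At $(s,t)=(2n,4n)$, both learned intervals equal $[-1,1]$ with probability tending to 1. The two estimates are then $1/2$ and $o_{\mathbb P}(1)$, while the threshold tends to 0. So the false-alarm probability of Algorithm 1 tends to 1 on these streams. Theorem 2 covers them.

## 6. Supplement: several dimensions

This section is not needed for the main theorem. It shows that clipping can also replace the spectral filters used for the multivariate results of [1].

Let the inliers in $\mathbb R^p$ have independent coordinates in $\mathcal D$, with $v\ge4$ for $\mathcal P_v$. Write $|\cdot|$ for the Euclidean norm, and measure $\kappa$ in that norm. Set
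$$\omega_p=\varepsilon\sqrt p+\begin{cases}p^{1/4}\,\omega(\varepsilon)&\text{for }\mathcal P_v,\\ (p\log(1/\varepsilon))^{1/4}\,\omega(\varepsilon)&\text{for }\mathcal G_\theta,\end{cases}$$
with $\omega_p=0$ when $\varepsilon=0$. Constants $C$ now depend only on $v$ or $\theta$.

**Theorem 3.** Let $\varepsilon\le1/10$. There is a polynomial-time stopping rule that does not use $\kappa$ and has the false-alarm guarantees of Theorem 2. If $\kappa\ge C\omega_p$, it satisfies (4) with
$$d=C\Bigl(1+\frac{\sqrt p+\varepsilon p}{\kappa^2}\Bigr)L.$$

We use the pairwise differences of [1] and an inner-product statistic in the spirit of Chen and Qin [13]. We also use the Marcinkiewicz–Zygmund inequality: for independent centred $\xi_j$ and $q\ge2$,
$$\Bigl\|\sum_j\xi_j\Bigr\|_q^2\le4q\sum_j\|\xi_j\|_q^2.$$
See [14] for a sharper constant.

*Proof.* **The clipping radius.** Take $\sigma,v,\phi,h$ from Step 1 of Section 4, so that $v\ge4$ for both classes. For a centred inlier $Z$, the variable $D=(|Z|-\sigma\sqrt p)_+$ satisfies
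$$D^2\le\Bigl|\sum_j(Z_j^2-\mathbb EZ_j^2)\Bigr|.$$
The inequality above with $q=v/2$ gives $\|D\|_v\le2\phi(vp)^{1/4}$. Put $R=\sigma\sqrt p+2(vp)^{1/4}h$. Applying (8) to $D$, and substituting the values of $v$ and $h$, gives
$$\mathbb E(|Z|-R)_+\le\varepsilon R\le C\omega_p,$$
$$B:=2\sigma^2\sqrt p+2\varepsilon(32R)^2\le C(\sqrt p+\varepsilon p).$$
If $\varepsilon=0$, take $R=\infty$ and read $\varepsilon R$ and $\varepsilon R^2$ as $0$.

**A test with error at most $1/4$.** Let $n\ge2000$, and let $Y_1,\dots,Y_{2n}$ be differences of disjoint pairs of observations, each with inlier mean difference $\mu$. Each $Y_i$ has the form $\mu+Z-Z'$, with independent centred inliers $Z,Z'$, except for contamination of weight at most $2\varepsilon$.

Let $W_i$ be the projection of $Y_i$ onto the ball of radius $32R$ about 0. Let $A$ and $A'$ be the averages of the first $n$ and last $n$ of the $W_i$. Put
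$$a_n=\max\bigl\{1260\,\varepsilon R,\ \sqrt{2000B/n}\bigr\}.$$
Reject if $|Y_1|\ge15R$ or $\langle A,A'\rangle\ge a_n^2/2$. We show that this test errs with probability at most $1/4$, both when $\mu=0$ and when $|\mu|\ge a_n$.

By Markov's inequality, $\mathbb P(|Y_1-\mu|\ge15R)\le2\varepsilon+2/225\le0.21$. This settles the case $|\mu|>30R$. It also bounds the chance that the first criterion rejects when $\mu=0$.

Now let $|\mu|\le30R$ and $m=\max\{a_n,|\mu|\}$. For an uncontaminated pair,
$$|W_i-Y_i|\le(|Z|-R)_++(|Z'|-R)_+.$$
For any pair, $|W_i-\mu|\le62R$. Hence $|\mathbb EW_i-\mu|\le126\,\varepsilon R\le m/10$, and by independence
$$\bigl|\mathbb E\langle A,A'\rangle-|\mu|^2\bigr|\le0.21m^2.$$

Projection multiplies a vector by a scalar in $[0,1]$. Therefore
$$\mathbb EW_iW_i^\top\preceq2\sigma^2I+\mu\mu^\top+M_i,$$
where $M_i\succeq0$ has trace at most $2\varepsilon(32R)^2$. The Frobenius norm is monotone on positive semidefinite matrices. So the covariances $\Sigma,\Sigma'$ of $A,A'$ have Frobenius norm at most
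$$f=(B+|\mu|^2)/n\le m^2/1000.$$
Consequently,
$$\begin{aligned}\operatorname{Var}\langle A,A'\rangle&=\operatorname{tr}(\Sigma\Sigma')+(\mathbb EA')^\top\Sigma\,\mathbb EA'+(\mathbb EA)^\top\Sigma'\,\mathbb EA\\&\le f^2+2(1.1m)^2f\le m^4/400.\end{aligned}$$
By Chebyshev's inequality, $\langle A,A'\rangle$ lies within $0.46m^2$ of $|\mu|^2$ with probability at least $0.96$. The total error is thus at most $0.21+0.04=1/4$.

**The scan.** Let $k_t=\lceil8L_t\rceil$. At time $t$, consider every $n\ge2000$ with $2nk_t\le t/2$. Split the differences $X_{t+1-i}-X_i$, $i\le2nk_t$, into $k_t$ blocks of size $2n$. Stop if, for some $n$, a majority of the blocks reject.

When $\mu=0$ or $|\mu|\ge a_n$, Hoeffding's inequality bounds the error of a vote by $e^{-k_t/8}\le e^{-L_t}$. The union bound of Section 4 therefore applies.

Finally, take $n=\lceil2000\max\{1,B/\kappa^2\}\rceil$ and $t=\Delta+2nk_{2\Delta}$. For $C$ large enough, $a_n\le\kappa$ and $2nk_{2\Delta}\le d\le\Delta$. Every pair in this vote straddles the change, so $|\mu|=\kappa$, and (4) follows. ∎

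Since $\kappa\gtrsim\varepsilon\sqrt p$, the delay is $O\bigl((1+\sqrt p/\kappa^2+\sqrt p/\kappa)L\bigr)$. This is the sub-Weibull rate of Theorem 6 in [1], with a single logarithm and without prior knowledge of $\kappa$.

For finite moments, Theorem 7 in [1] states the contamination threshold $\varepsilon\sqrt p$ up to logarithms. Our threshold has the extra term $p^{1/4}\varepsilon^{1-1/v}$, so we do not recover that statement. Some extra term is unavoidable: when $p=1$, Theorem 1(a) rules out detection at $\kappa=\varepsilon^{1-1/v}$ for every $\Delta$.

## References

1. E. Y. N. Tang, Y. Chen, M. Li, Y. Yu. Online change point detection under heavy-tailedness and contamination. arXiv:2606.09737, 2026.
2. Y. Yu, O. H. Madrid Padilla, D. Wang, A. Rinaldo. A note on online change point detection. *Sequential Analysis* 42, 2023.
3. P. A. J. Moen. A general methodology for fast online changepoint detection. Preprint, 2025.
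4. T. L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* 44, 1998.
5. A. Prasad, S. Balakrishnan, P. Ravikumar. A robust univariate mean estimator is all you need. *AISTATS*, 2020.
6. P. J. Huber. Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 1964.
7. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48, 2012.
8. S. Bhatt, G. Fang, P. Li, G. Samorodnitsky. Minimax M-estimation under adversarial contamination. *ICML*, 2022.
9. H. Wang, A. Ramdas. Huber-robust confidence sequences. *AISTATS*, 2023; arXiv:2301.09573.
10. R. I. Oliveira, P. Orenstein, Z. F. Rico. Finite-sample properties of the trimmed mean. arXiv:2501.03694, 2025.
11. Y.-H. Huang, V. V. Veeravalli. Finite-horizon quickest change detection balancing latency with false alarm probability. arXiv:2511.12803, 2025.
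12. M. Chen, C. Gao, Z. Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* 46, 2018.
13. S. X. Chen, Y.-L. Qin. A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* 38, 2010.
14. E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22, 2009.
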